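\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\subjclass[2020]{35Q55, 35Q60, 35G61}
\keywords{Schr\"odinger flow, Landau--Lifshitz equation, Neumann boundary condition, compatibility conditions}

\begin{document}
\title[The Schr\"odinger flow with natural boundary conditions]{A short proof of local well-posedness for the Schr\"odinger flow into $\mathbb{S}^2$ with natural boundary conditions}
\author{Claude}
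\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen and Wang on regular and smooth local solutions to the Neumann problem for the Schr\"odinger flow from a bounded domain in $\Real^3$ into $\Sp$. The flow is approximated by one ordinary differential equation in $W^{3,2}$, and one energy inequality covers all orders of regularity.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The Landau--Lifshitz (LL) equation, which dates from 1935 \cite{LL}, describes the magnetization of a ferromagnetic body. Without damping, and with natural boundary conditions, it leads to the problem
\begin{equation}\label{LL}
\begin{cases}
\p_tu=u\times\De u, &(x,t)\in\Om\times\Real^+,\\
\p_\nu u=0, &(x,t)\in\p\Om\times\Real^+,\\
u(\cdot,0)=u_0:\Om\to\Sp.
\end{cases}
\end{equation}
Here $\Om\subset\Real^3$ is a smooth bounded domain with outer unit normal $\nu$, and $\Sp\subset\Real^3$ is the unit sphere. B.~Chen and Y.D.~Wang \cite{CW3} recently showed that the necessary compatibility conditions on $u_0$ suffice for the local existence of solutions of arbitrarily high regularity. The purpose of this paper is to give a simpler proof of their theorem.

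\subsection{Definitions and background}
We write $\p u$ for the spatial gradient of $u$. The pull-back connection on $u^*(T\Sp)$ is
\begin{equation}\label{connection}
\n_\alpha X=\p_\alpha X+(X\cdot\p_\alpha u)u,
\end{equation}
where $\alpha$ is any direction in space or time. Since $u\times$ is the complex structure of $\Sp$, the equation in \eqref{LL} is the Schr\"odinger flow into $\Sp$.

Let $v_j=\n_t^ju$, so that $v_0=u$ and $v_1=\p_tu$. The equation expresses the initial value $v_j(0)$ through $u_0$ and its spatial derivatives (see Section \ref{s:comp}). The \emph{compatibility conditions of order $k$} are
\begin{equation}\label{cc}
\n_\nu v_j(0)|_{\p\Om}=0\qquad\text{for }0\le j\le k,
\end{equation}
where $\n_\nu v_0(0)$ means $\p_\nu u_0$.

\subsection{Related works}
When the domain has no boundary, local regular solutions have been constructed by finite differences (Sulem, Sulem and Bardos \cite{SSB}), by parabolic approximations of second and fourth order (Ding and Wang \cite{DW}; Kenig, Lamm, Pollack, Staffilani and Toro \cite{KLPST}), and by a wave approximation (McGahagan \cite{Mc}). For the Neumann problem with damping, solutions of high regularity were obtained by Carbou and Jizzini \cite{CJ}.

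The regular theory of the undamped problem \eqref{LL} is due to Chen and Wang. They treated $W^{3,2}$ data in \cite{CW1}. In \cite{CW2} they treated $W^{5,2}$ data, and also smoother data under boundary conditions stronger than \eqref{cc}. The obstacle was that the damped equation used as an approximation has its own compatibility conditions, which differ from \eqref{cc} when $k\ge2$. They removed it in \cite{CW3} by an induction starting from the solution of \cite{CW2}. At each step, the linear equation for $v_k$ is given a parabolic perturbation, which is solved by Galerkin's method and estimated uniformly, first in $W^{4,2}$ and then in $W^{5,2}$.

\subsection{Main results}
We prove the following theorem, which is \cite[Theorem 1.2]{CW3}.

\begin{thm}\label{main}
Fix a smooth bounded domain $\Om\subset\Real^3$ and an integer $k\ge1$, and let $u_0\in W^{2k+3,2}(\Om,\Sp)$ satisfy \eqref{cc}. There is a time $T_0>0$, determined by $\Om$ and $\norm{u_0}_{W^{5,2}}$ alone, such that \eqref{LL} has a solution $u:\Om\times[0,T_0]\to\Sp$ with
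\begin{equation}\label{reg}
\p_t^ju\in L^\infty([0,T_0],W^{2k+3-2j,2}(\Om)),\qquad 0\le j\le k+1.
\end{equation}
It is the only solution in $L^\infty([0,T_0],W^{2,2}(\Om))$. If $u_0\in C^\infty(\bar\Om)$ satisfies \eqref{cc} for every $k$, then $u\in C^\infty(\bar\Om\times[0,T_0])$.
\end{thm}

\begin{rem}
No result of \cite{CW1,CW2,CW3} is used, so the case $k=1$ is proved along with the others. The only fact we quote about partial differential equations is the $L^2$ theory of the Neumann Laplacian.
\end{rem}

Section \ref{s:strategy} explains the method and its sources. Section \ref{s:pre} fixes notation, and Section \ref{s:comp} puts \eqref{cc} into the form we need. The approximate problem is solved in Section \ref{s:approx}, and Theorem \ref{main} is proved in Section \ref{s:proof}.

\section{Strategy of the proof of Theorem \ref{main}}\label{s:strategy}

\subsection{The approximation scheme}
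Put $\La=I-\De$, so that the LL equation reads $\p_tu=\La u\times u$. Let $U(t)$ be the Taylor polynomial of degree $k$ at $t=0$ of the expected solution, computed from $u_0$ and the equation. The conditions \eqref{cc} say exactly that $\p_\nu U=0$, and they are used in no other way. For $0<\ep\le1$ we solve
\begin{equation}\label{approx}
\begin{cases}
\p_tu=\La w\times u,\qquad w=u+\ep\,\p_t(u-U),\\
\p_\nu u|_{\p\Om}=0,\qquad u(0)=u_0.
\end{cases}
\end{equation}

A term of the form $u\times\De\p_tu$ is known in micromagnetics as exchange dissipation; see Bertsch, Podio-Guidugli and Valente \cite{BPV} and Podio-Guidugli \cite{P}. That a term in $\De\p_tu$ can turn an evolution equation into an ODE is familiar from the Voigt regularization in fluid mechanics \cite{LT}. Letting a regularizing term act on the difference from an approximate solution, in order to keep the compatibility conditions, is a device from hyperbolic boundary problems; see Schochet \cite{Sch}. Like Chen and Wang, we estimate time derivatives, which inherit the boundary condition, and recover space derivatives from the equation.

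\subsection{Outline of the proof}
There are three steps.
\begin{enumerate}
\item Problem \eqref{approx} is an elliptic equation for $\p_tu$. Solving it gives a smooth ODE in $W^{3,2}$ which preserves $|u|=1$. Thus every time derivative of $u$ lies in $W^{3,2}$ and satisfies the Neumann condition, which justifies all later computations. Because of the term $U$, the first $k$ time derivatives at $t=0$ do not depend on $\ep$.
\item We differentiate \eqref{approx} $n+1$ times in $t$ and take the $W^{1,2}$ inner product with $\p_t^{n+1}w$. The leading term vanishes, for the same reason that the LL equation conserves energy. The other terms need only Sobolev product estimates. The case $n=1$ determines $T_0$, and for $n\ge2$ the resulting inequality is linear.
\item We let $\ep\to0$. Space derivatives of order greater than three are obtained only for the limit, by elliptic regularity.
\end{enumerate}

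\section{Preliminaries}\label{s:pre}

\subsection{Sobolev spaces}
For an integer $s\ge0$, let $H^s=W^{s,2}(\Om)$, with norm $\norm{\cdot}_s$, for scalar or vector valued functions. For $s\ge2$ let $H^s_N=\{f\in H^s:\p_\nu f|_{\p\Om}=0\}$. We write $f^{(j)}=\p_t^jf$ and $(f,g)_1=\int_\Om(f\cdot g+\p f\cdot\p g)\,dx$.

We use the following standard facts \cite{AF,T}. In dimension three $H^3\subset C^1(\bar\Om)$, the embedding $H^3\subset H^2$ is compact, and
\begin{align}
\norm{fg}_s&\le C\norm{f}_s\norm{g}_{\max\{s,2\}},\label{prod}\\
\norm{f}_2^2&\le C\norm{f}_1\norm{f}_3.\label{interp}
\end{align}
Moreover,
\begin{equation}\label{ell}
\La:H^{s+2}_N\to H^s\quad\text{is an isomorphism for every }s\ge0.
\end{equation}

\subsection{Two identities}
Green's formula gives $(g,f)_1=\int_\Om g\cdot\La f\,dx$ for $f\in H^2_N$ and $g\in H^1$. Hence
\begin{equation}\label{cancel}
(\La f\times a,f)_1=0\qquad\text{for all }f\in H^3_N,\ a\in H^2.
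\end{equation}
Next, put $B(f,g)=2\,\p f\cdot\p g+\De f\cdot g$. By the product rule and \eqref{prod},
\begin{equation}\label{B}
\La(f\cdot g)=f\cdot\La g-B(f,g),\qquad \norm{B(f,g)}_1\le C\norm{f}_3\norm{g}_2.
\end{equation}

\section{Compatibility conditions}\label{s:comp}

Let $u_0\in W^{2k+3,2}(\Om,\Sp)$. Differentiating $\p_tu=\La u\times u$ formally, we find that the values $V_j$ of $u^{(j)}$ at $t=0$ must be
\begin{equation}\label{V}
V_0=u_0,\qquad V_{j+1}=\sum_{i=0}^j\binom ji\La V_i\times V_{j-i}\quad(0\le j\le k).
\end{equation}
We take \eqref{V} as the definition of $V_j$. By \eqref{prod} and induction on $j$,
\begin{equation}\label{Vbound}
\norm{V_j}_s\le C\norm{u_0}_{s+2j}^{j+1}\qquad\text{for }s\ge1,\ s+2j\le2k+3.
\end{equation}
In particular, $V_0,\dots,V_k\in H^3$ and $V_{k+1}\in H^1$.

By \eqref{connection} and induction, $v_j=u^{(j)}+Q_j(u,\dots,u^{(j-1)})$ for $j\ge1$, where $Q_j$ is a polynomial map with constant coefficients. So the quantities in \eqref{cc} are
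\[v_j(0)=V_j+Q_j(V_0,\dots,V_{j-1}).\]
The next lemma is also in \cite[Section 5]{CW3}.

\begin{lem}\label{l:cc}
The conditions \eqref{cc} hold if and only if $V_0,\dots,V_k\in H^3_N$.
\end{lem}

\begin{proof}
For $j=0$ the two conditions are the same. If $1\le j\le k$ and $V_0,\dots,V_{j-1}\in H^3_N$, then \eqref{connection} and the chain rule give $\n_\nu v_j(0)=\p_\nu v_j(0)=\p_\nu V_j$ on $\p\Om$. The lemma follows by induction.
\end{proof}

From now on $u_0$ is as in Theorem \ref{main}. Then
\[U(t)=\sum_{j=0}^k\frac{t^j}{j!}V_j\]
is a polynomial with values in $H^3_N$.

\section{Local existence for the approximate problem}\label{s:approx}

\subsection{The approximate problem as an ODE}

\begin{prop}\label{p:ode}
For $0<\ep\le1$, problem \eqref{approx} has a solution $u\in C^\infty([0,T_\ep),H^3_N)$ with $|u|=1$, where $0<T_\ep\le\infty$. If $T_\ep<\infty$, then $\norm{\p_tu}_3$ is unbounded on $[0,T_\ep)$.
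\end{prop}

\begin{proof}
Let $\mathcal O\subset H^3_N$ be the open set of maps $u:\bar\Om\to\Real^3$ that vanish nowhere. For $u\in\mathcal O$ define $L_u:H^3_N\to H^1$ by
\[L_up=p-\ep\La p\times u+\big(\La(u\cdot p)\big)u.\]
We first observe that
\begin{equation}\label{tangent}
u\cdot L_up=0\quad\Longrightarrow\quad u\cdot p=0.
\end{equation}
Indeed, $a=u\cdot p\in H^3_N$ then satisfies $a+|u|^2\La a=0$. Multiplying by $\La a$ and integrating, we get $\norm{a}_1^2+\int_\Om|u|^2|\La a|^2dx=0$.

We claim that $L_u$ is an isomorphism. If $L_up=0$, then $p=\ep\La p\times u$ by \eqref{tangent}, so $\norm{p}_1^2=0$ by \eqref{cancel}. Thus $L_u$ is injective. By \eqref{B},
\[L_up=A_u\La p+\big(p-B(u,p)u\big),\qquad A_u\xi=\ep u\times\xi+(u\cdot\xi)u.\]
The matrix $A_u$ is of class $C^1(\bar\Om)$ and has determinant $\ep^2|u|^4>0$. Hence $A_u\La:H^3_N\to H^1$ is an isomorphism, by \eqref{ell}. The map $p\mapsto p-B(u,p)u$ is bounded from $H^2$ to $H^1$, and so compact from $H^3_N$ to $H^1$. The Fredholm alternative proves the claim.

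Now consider the equation
\begin{equation}\label{ode}
\p_tu=L_u^{-1}\big(\La(u-\ep\p_tU)\times u\big),\qquad u(0)=u_0.
\end{equation}
By \eqref{prod}, both $L_u\in\mathcal L(H^3_N,H^1)$ and $\La(u-\ep\p_tU)\times u\in H^1$ are continuous polynomials in $(t,u)$. Inversion of operators is smooth, so the right side of \eqref{ode} is a smooth map $\Real\times\mathcal O\to H^3_N$. The Picard--Lindel\"of theorem gives a maximal solution $u\in C^\infty([0,T_\ep),\mathcal O)$. By \eqref{tangent}, $u\cdot\p_tu=0$. Therefore $|u|=1$, the last term of $L_u\p_tu$ vanishes, and \eqref{ode} becomes \eqref{approx}.

If $T_\ep<\infty$ and $\norm{\p_tu}_3$ were bounded, then $u(t)$ would converge in $H^3_N$ as $t\to T_\ep$. The limit would have unit length, hence lie in $\mathcal O$, and the solution could be continued.
\end{proof}

\subsection{Time derivatives at $t=0$}

\begin{lem}\label{l:jet}
The solution in Proposition \ref{p:ode} satisfies
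\[u^{(j)}(0)=V_j\quad(0\le j\le k),\qquad \norm{u^{(k+1)}(0)}_1\le\norm{V_{k+1}}_1.\]
\end{lem}

\begin{proof}
Let $0\le j\le k$, and suppose that $u^{(i)}(0)=V_i$ for $i\le j$, as is true for $j=0$. Put $d=(u-U)^{(j+1)}(0)\in H^3_N$. Then $w^{(i)}(0)=V_i$ for $i<j$, and $w^{(j)}(0)=V_j+\ep d$. Differentiating \eqref{approx} $j$ times and comparing with \eqref{V}, we obtain
\[u^{(j+1)}(0)-V_{j+1}=\ep\La d\times u_0.\]
By \eqref{cancel}, the left side is orthogonal to $d$ in $H^1$. If $j<k$, the left side equals $d$, so $d=0$ and the induction continues. If $j=k$, then $d=u^{(k+1)}(0)$, and we get $\norm{d}_1^2=(V_{k+1},d)_1\le\norm{V_{k+1}}_1\norm{d}_1$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{s:proof}

\subsection{Estimates for the error terms}
Let $u$ be the solution in Proposition \ref{p:ode}, and put $h=\La w$. Since $|u|=1$, the equation $\p_tu=h\times u$ gives $h=u\times\p_tu+(u\cdot h)u$. We have $u\cdot\La u=1+|\p u|^2$. Also $u\cdot\La\p_tu=B(u,\p_tu)$, by \eqref{B} and $u\cdot\p_tu=0$. Therefore
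\begin{equation}\label{h}
h=\Phi+\ep r,
\end{equation}
where
\[\Phi=u\times\p_tu+(1+|\p u|^2)u,\qquad r=\big(B(u,\p_tu)-u\cdot\La\p_tU\big)u.\]
Our aim is a uniform bound for
\[N(t)=\sum_{j=0}^k\norm{u^{(j)}(t)}_3+\norm{u^{(k+1)}(t)}_1.\]
We first show that the terms containing $r$ and $U$ are harmless as long as $N$ is bounded.

\begin{lem}\label{l:error}
For each $M>0$ there is $\ep_M\in(0,1]$ with the following property. If $\ep\le\ep_M$, $t\in[0,1]\cap[0,T_\ep)$ and $N(t)\le M$, then at time $t$
\begin{equation}\label{small}
\ep\norm{r^{(j)}}_1+\ep\norm{r\times u^{(j+1)}}_1+\sqrt\ep\,\norm{U^{(j)}}_3\le1\qquad\text{for }0\le j\le k.
\end{equation}
\end{lem}

\begin{proof}
Let $C_M$ denote constants depending only on $M$, $k$, $\Om$ and $u_0$, and put $a=1+\norm{u^{(k+1)}}_2$. Since $k\ge1$, we have $\norm{r}_1\le C_M$. Leibniz' rule, \eqref{prod} and \eqref{B} give
\[\norm{\Phi^{(k)}}_1\le C_M,\qquad \norm{r^{(j)}}_1+\norm{r\times u^{(j+1)}}_1\le C_Ma\quad(0\le j\le k).\]
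As $U^{(k+1)}=0$, the $k$-th time derivative of \eqref{h} is
\[\ep\La u^{(k+1)}=\Phi^{(k)}-\La u^{(k)}+\ep r^{(k)}.\]
So $\ep\norm{u^{(k+1)}}_3\le C_M(1+\ep a)$ by \eqref{ell}. Since $\norm{u^{(k+1)}}_1\le M$ and $\ep\le1$, inequality \eqref{interp} yields $\ep a^2\le C_M(1+\sqrt\ep\,a)$, whence $\sqrt\ep\,a\le C_M$. The left side of \eqref{small} is therefore at most $C_M\sqrt\ep$.
\end{proof}

\subsection{Uniform energy estimates}
Write $[f]_s(t)=\max_{0\le\tau\le t}\norm{f(\tau)}_s$. Put $Z_0=1+[u]_3$ and, for $1\le n\le k$,
\[Z_n=1+[u^{(n)}]_3+[h^{(n)}]_1+[u^{(n+1)}]_1,\qquad S_n=Z_0+\dots+Z_{n-1}.\]
These are continuous nondecreasing functions of $t\in[0,T_\ep)$, and all are at least $1$.

\begin{lem}\label{l:energy}
Suppose that \eqref{small} holds on $[0,T]$, where $T\le1$ and $T<T_\ep$. Then for $1\le n\le k$ and $0\le t\le T$,
\begin{equation}\label{energy}
Z_n(t)^2\le C_nS_n(t)^{18}\Big(1+\int_0^tZ_1^2Z_n^2\,d\tau\Big),
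\end{equation}
where $C_n\ge1$ depends only on $n$, $\Om$ and $\norm{u_0}_{2n+3}$.
\end{lem}

\begin{proof}
In this proof, $C$ depends only on $n$, $\Om$ and $\norm{u_0}_{2n+3}$. By Lemma \ref{l:jet} and \eqref{Vbound},
\begin{equation}\label{initial}
\norm{u^{(n)}(0)}_3+\norm{u^{(n+1)}(0)}_1\le C.
\end{equation}
Put $E=1+[u^{(n+1)}]_1$, so that $1\le E\le Z_n$.

\medskip
\noindent\emph{Step 1: $E$ controls $Z_n$.}
Integration in time gives $[u^{(n)}]_1\le CE$. Hence $[u^{(n)}]_2\le C(EZ_n)^{1/2}$ by \eqref{interp}. The function $\Phi^{(n)}$ is a linear combination of the terms
\[u^{(n)},\qquad u^{(i)}\times u^{(n+1-i)}\quad(0\le i\le n),\qquad(\p u^{(i)}\cdot\p u^{(j)})u^{(l)}\quad(i+j+l=n).\]
Apart from $u^{(1)}\times u^{(1)}$, which is zero, each term has at most one factor with $n$ or more time derivatives. We estimate that factor in $H^1$ and the others in $H^2$. With \eqref{h} and \eqref{small}, this gives
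\[[h^{(n)}]_1\le1+CS_n^3\big(E+[u^{(n)}]_2\big)\le CS_n^3(EZ_n)^{1/2}.\]
By the definition of $w$, we have $u^{(n)}+\ep\p_tu^{(n)}=w^{(n)}+\ep U^{(n+1)}$, that is,
\[u^{(n)}(t)=e^{-t/\ep}u^{(n)}(0)+\int_0^t\frac1\ep e^{-(t-\tau)/\ep}\big(w^{(n)}+\ep U^{(n+1)}\big)(\tau)\,d\tau.\]
The kernel has integral at most $1$, and $\norm{w^{(n)}}_3\le C\norm{h^{(n)}}_1$ by \eqref{ell}. Thus \eqref{small} and \eqref{initial} give $[u^{(n)}]_3\le C(1+[h^{(n)}]_1)$. Altogether $Z_n\le CS_n^3(EZ_n)^{1/2}$, and so
\begin{equation}\label{step1}
Z_n\le CS_n^6E.
\end{equation}

\medskip
\noindent\emph{Step 2: the growth of $E$.}
Put $z=u^{(n+1)}$ and $b=U^{(n+2)}$. Differentiating \eqref{approx} $n+1$ times, we get
\[\p_tz-f=\La w^{(n+1)}\times u,\qquad f=\sum_{i=0}^n\binom{n+1}{i}h^{(i)}\times u^{(n+1-i)}.\]
By \eqref{cancel}, $\p_tz-f$ is orthogonal in $H^1$ to $w^{(n+1)}=z+\ep(\p_tz-b)$. Using $-4(X,Y)_1\le\norm{X-Y}_1^2$, and $\ep\norm{b}_1^2\le1$ from \eqref{small}, we find
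\begin{equation}\label{growth}
\begin{aligned}
\frac{d}{dt}\norm{z}_1^2&=2(f,z)_1-2\ep(\p_tz-f,\p_tz-b)_1\\
&\le2(f,z)_1+\frac\ep2\norm{f-b}_1^2\le\norm{z}_1^2+2\norm{f}_1^2+1.
\end{aligned}
\end{equation}
The terms of $f$ are estimated by \eqref{prod}. For $i=0$ we also use \eqref{h} and \eqref{small}:
\begin{align*}
\norm{h\times z}_1&\le C\norm{\Phi}_2\norm{z}_1+1\le CZ_0^3Z_1Z_n,\\
\norm{h^{(i)}\times u^{(n+1-i)}}_1&\le C\norm{h^{(i)}}_1\norm{u^{(n+1-i)}}_2\le CZ_iZ_{n+1-i}\qquad(1\le i\le n).
\end{align*}
The product $Z_iZ_{n+1-i}$ equals $Z_1Z_n$ if $i\in\{1,n\}$, and is at most $S_n^2$ otherwise. Hence $\norm{f}_1\le CS_n^3Z_1Z_n$. Integrating \eqref{growth}, with \eqref{initial} and $t\le1$, we obtain
\[E(t)^2\le CS_n(t)^6\Big(1+\int_0^tZ_1^2Z_n^2\,d\tau\Big).\]
Together with \eqref{step1}, this proves \eqref{energy}.
\end{proof}

\begin{prop}\label{p:uniform}
There are $T_0>0$, depending only on $\Om$ and $\norm{u_0}_5$, and $M>0$, independent of $\ep$, such that $T_\ep>T_0$ and $N\le M$ on $[0,T_0]$ for all sufficiently small $\ep$.
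\end{prop}

\begin{proof}
Set
\[K_0=2+\norm{u_0}_5,\qquad K_1=(2C_1K_0^{18})^{1/2},\qquad T_0=\tfrac12K_1^{-4}<1.\]
Suppose first that \eqref{small} holds on $[0,T]$, where $T\le T_0$ and $T<T_\ep$. At any $t\le T$ with $tZ_1(t)^4\le1$ we have
\[Z_0(t)\le1+\norm{u_0}_3+tZ_1(t)\le K_0.\]
Then \eqref{energy} with $n=1$ gives $Z_1(t)\le K_1$, and so $tZ_1(t)^4\le\frac12$. The continuous function $tZ_1(t)^4$ vanishes at $t=0$, so it never reaches $1$ on $[0,T]$. Thus $Z_0\le K_0$ and $Z_1\le K_1$ on $[0,T]$.

If $2\le n\le k$ and $Z_i\le K_i$ on $[0,T]$ for $i<n$, then \eqref{energy} gives
\[Z_n(t)^2\le C_n(K_0+\dots+K_{n-1})^{18}\Big(1+K_1^2\int_0^tZ_n^2\,d\tau\Big).\]
By Gronwall's inequality, $Z_n\le K_n$ on $[0,T]$, with $K_n$ depending only on $n$, $\Om$ and $u_0$. We conclude that
\begin{equation}\label{bound}
N\le K_0+\dots+K_k\quad\text{on }[0,T].
\end{equation}

Now fix $M$ larger than both $K_0+\dots+K_k$ and $\sum_{j\le k}\norm{V_j}_3+\norm{V_{k+1}}_1$, and let $\ep\le\ep_M$. By Lemma \ref{l:jet}, $N(0)<M$. If there were a first time $T\in[0,T_0]\cap[0,T_\ep)$ with $N(T)=M$, then Lemma \ref{l:error} would give \eqref{small} on $[0,T]$, and \eqref{bound} would give $N(T)<M$. So $N<M$ on $[0,T_0]\cap[0,T_\ep)$. As $\norm{\p_tu}_3\le N$, Proposition \ref{p:ode} shows that $T_\ep>T_0$.
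\end{proof}

\subsection{Passage to the limit}

\begin{proof}[\bf The proof of Theorem \ref{main}]
We now denote the approximate solutions by $u_\ep$, and abbreviate $L^\infty([0,T_0],H^s)$ to $L^\infty H^s$.

\medskip
\noindent\emph{Step 1: existence.}
By Proposition \ref{p:uniform} and the Arzel\`a--Ascoli theorem, $u_\ep$ converges in $C^0([0,T_0],H^2)$ along a sequence $\ep\to0$. The limit $u$ satisfies $|u|=1$ and $u(0)=u_0$. By weak-$*$ compactness,
\begin{equation}\label{limit}
u^{(j)}\in L^\infty H^3_N\quad(0\le j\le k),\qquad u^{(k+1)}\in L^\infty H^1.
\end{equation}
The term $\ep\La\p_t(u_\ep-U)\times u_\ep$ in \eqref{approx} is $O(\ep)$ in $L^\infty H^1$, and $\La u_\ep\times u_\ep\to\La u\times u$ in $L^\infty H^0$. Hence $u$ solves \eqref{LL}.

\medskip
\noindent\emph{Step 2: spatial regularity.}
The computation that led to \eqref{h}, with $\ep=0$, gives
\begin{equation}\label{elliptic}
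\La u=u\times\p_tu+(1+|\p u|^2)u.
\end{equation}
We show by induction on $s\ge3$ that
\[u^{(j)}\in L^\infty H^{\min\{s,\,2k+3-2j\}}\qquad\text{for }0\le j\le k+1.\]
The case $s=3$ is \eqref{limit}. In passing from $s$ to $s+1$, only the indices $j$ with $2k+3-2j\ge s+1$ need attention. For such $j$ we have $j<k$, and the induction hypothesis gives $u,\dots,u^{(j)}\in L^\infty H^s$ and $u^{(j+1)}\in L^\infty H^{s-1}$. Since $H^{s-1}$ is an algebra, differentiating \eqref{elliptic} $j$ times shows that $\La u^{(j)}\in L^\infty H^{s-1}$. Then $u^{(j)}\in L^\infty H^{s+1}$ by \eqref{limit} and \eqref{ell}. The case $s=2k+3$ is \eqref{reg}.

\medskip
\noindent\emph{Step 3: uniqueness.}
Let $\tilde u\in L^\infty H^2_N$ be another solution. The difference $d=\tilde u-u\in L^\infty H^2_N$ satisfies $d(0)=0$ and
\[\p_td=\La d\times\tilde u+\La u\times d\in L^\infty H^0.\]
By mollification in time and Green's formula, $\norm{d}_1^2$ is absolutely continuous, and
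\[\frac12\frac{d}{dt}\norm{d}_1^2=\int_\Om\p_td\cdot\La d\,dx=(\La u\times d,d)_1\le C\norm{u}_4\norm{d}_1^2.\]
Since $u\in L^\infty H^5$, Gronwall's inequality gives $d=0$.

\medskip
\noindent\emph{Step 4: smooth data.}
Suppose that $u_0$ is smooth and satisfies \eqref{cc} for every $k$. The time $T_0$ does not depend on $k$, and by Step 3 neither does $u$. So \eqref{reg} holds for all $k$, and every space-time derivative of $u$ lies in $L^2(\Om\times(0,T_0))$. The Sobolev embedding theorem gives $u\in C^\infty(\bar\Om\times[0,T_0])$.
\end{proof}

\end{document}
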